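\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\newenvironment{restate}[2]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1 #2}]}{\end{trivlist}}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\p{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\CC{\mathcal{C}}
\def\KK{\mathcal{K}}
\def\Mg{\overline{M}_g}
\def\Jbar{\overline{J}_{g,d}}
\def\Res{\operatorname{Res}}
\def\Proj{\operatorname{Proj}}
\def\length{\operatorname{length}}

\title{The Minimal Model Program for Stable Maps\\ to Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $d>2g-2$ the space of stable maps $\Mg(\p^{n-1},d)$ has a main component, the closure of the locus of maps from smooth curves. Toda's spaces of $\epsilon$-stable quotients give a sequence of birational contractions of this component, and Cooper asked whether in genus one the sequence is a run of the minimal model program. We show that it is, up to small modifications, and that these cannot in general be avoided. We then run the program in every genus $g\geq 2$, for $d\geq 3g-2$. Starting from any resolution of the main component, it passes through minimal models over Toda's spaces, continues through a sequence of smooth moduli stacks of stable pairs on stable curves, and ends with a Fano fibration over Caporaso's compactified Jacobian. The spaces of pairs are log canonical models of the main component over $\Mg$.
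\end{abstract}

\section{Introduction}

Kontsevich's space $\Mg(\p^{n-1},d)$ compactifies the space of degree $d$ maps from smooth genus $g$ curves to $\p^{n-1}$. In genus 0 it is a smooth stack, and a good deal is known about its birational models \cite{MM}, \cite{Chen}, \cite{CCC}. In positive genus it is singular and reducible. When $d>2g-2$ the maps from smooth curves still form an irreducible family, whose closure we call the main component. It is natural to ask what the minimal model program does to this component, and whether the varieties it produces are moduli spaces.

The stable quotient space $\overline{Q}_g(\p^{n-1},d)$ of Marian-Oprea-Pandharipande \cite{MOP} is a smaller compactification, in which rational tails are traded for base points. Toda \cite{Toda} made this trade one degree at a time, and obtained morphisms
$$\Mg(\p^{n-1},d)=Q^0\rightarrow Q^1\rightarrow\cdots\rightarrow Q^d=\overline{Q}_g(\p^{n-1},d).$$
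Write $X_k$ for the main component of $Q^k$. In genus 1 the last space is smooth. Cooper \cite{Cooper} proved that it is projective of Picard number 2, and computed its nef cone and canonical class. She asked whether the sequence $X_0\rightarrow\cdots\rightarrow X_d$ can arise from the minimal model program.

For $g\geq 2$ the stable quotient space is in general still reducible, because subcurves of positive genus may have small degree. Choi and Kiem \cite{CK}, motivated by the Landau-Ginzburg/Calabi-Yau correspondence, studied a further family of compactifications $P_\delta$. These parameterize $\delta$-stable pairs, in the sense of Le Potier \cite{LePotier}, on stable curves. For $\delta$ near 0 they map to the compactified universal Jacobian $\Jbar$ of Caporaso \cite{Caporaso}. For rank 2 pairs on a fixed smooth curve, the relation between $\delta$ and Mori theory goes back to Thaddeus \cite{Thaddeus}.

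In this paper we answer Cooper's question, and we show that in higher genus a single run of the minimal model program leads from stable maps, through Toda's spaces, to the spaces of pairs and the Jacobian. Let $W\rightarrow X_0$ be any resolution. In genus 1 one may take the Vakil-Zinger space \cite{VZ}. Running the program on $W$ over $X_0$, then over $X_1$, and so on, gives
\begin{equation}\label{tower}
W\dashrightarrow Y_0\dashrightarrow Y_1\dashrightarrow\cdots\dashrightarrow Y_d,
\end{equation}
where $Y_k$ is a minimal model over $X_k$. This much is formal once the $X_k$ are known to be projective, which we check in Section \ref{sec:proj}. Our results describe the models $Y_k$ in genus 1, and what follows them in higher genus.

In genus 1 the answer to Cooper's question is yes, up to small modifications.

\begin{restate}{Theorem}{\ref{GenusOne}}
Let $g=1$. Each morphism $Y_k\rightarrow X_k$ is small. The model $Y_d$ is $\overline{Q}_1(\p^{n-1},d)$, and the program ends with the Mori fiber space $\overline{Q}_1(\p^{n-1},d)\rightarrow\overline{M}_{1,1}$.
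\end{restate}

For $n=2$ the $X_k$ are Gorenstein, and Toda's morphisms are themselves $K$-negative (Proposition \ref{Line}). For $n\geq 3$ and $d\geq 4$ the space $X_0$ is not $\Q$-Gorenstein, so some modification is necessary (Proposition \ref{NotQG}).

Now let $g\geq 2$ and $d\geq 3g-2$. Put
$$\delta_0=\frac{d-3g+3}{2g-3},\qquad t(\delta)=\frac{n(d-g+1+\delta)}{2g-2}.$$
The interval $(0,\delta_0)$ is divided into finitely many chambers, on each of which $P_\delta$ is a fixed smooth Deligne-Mumford stack. We call $\delta$ \textit{generic} if it is not a wall, and write $P_+$ for the space in the chamber next to 0. Our main result is the following.

\begin{restate}{Theorem}{\ref{Main}}
Let $g\geq 2$ and $d\geq 3g-2$. The sequence (\ref{tower}) can be continued to a minimal model program which passes through $P_\delta$ for every generic $\delta\in(0,\delta_0)$, in decreasing order, and ends with the Fano fibration $P_+\rightarrow\Jbar$. If $d-g+1$ is prime to $2g-2$, this is a Mori fiber space.
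\end{restate}

So the program eventually removes all the singularities of the main component, whatever they are, apart from finite quotient singularities. The last part of the program does not depend on any choices. Let $\rho$ be the map to $\Mg$, and let $\eta$ be the Deligne pairing of the relative dualizing sheaf with the universal line bundle on the stable quotient space.

\begin{restate}{Theorem}{\ref{LogCanonical}}
Let $g\geq 2$ and $d\geq 3g-2$, and put $\mathcal{R}(t)=\bigoplus_m\rho_*\OO(m(K_W+t\eta))$. For generic $\delta\in(0,\delta_0)$,
$$\Proj\mathcal{R}(t(\delta))\simeq P_\delta,\qquad\text{and}\qquad\Proj\mathcal{R}(t(0))\simeq\Jbar.$$
For $t<t(0)$ the algebra $\mathcal{R}(t)$ vanishes in positive degrees.
\end{restate}

The difficulty in higher genus is that we have no description of the singularities of $X_0$, or even of its boundary divisors. Our proof needs neither. Along any divisor we bound the discrepancy from below by the index of one lattice of sections in another. We then bound this index using the stability of the pair.

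We do not identify the models between $Y_d$ and the first $P_\delta$, and we leave open the degrees $2g-1\leq d\leq 3g-3$. The smallness in Theorem \ref{GenusOne} is special to genus 1. It fails for every $g\geq 2$ (Proposition \ref{NotSmall}).

\subsection{Definition of $\epsilon$-stable quotients}

We work over $\C$. Fix $g\geq 1$, $n\geq 2$ and $d\geq\max(2,2g-1)$, and put $r=n-1$ and $\chi=d-g+1$.

\begin{defn}
Let $C$ be a connected nodal curve of genus $g$, let $L$ be a line bundle of degree $d$, and let $s\in H^0(L)^n$ be nonzero at every node and on every component. The triple $(C,L,s)$ is $k$-stable if

(i) every base point of $s$ has length at most $k$,

(ii) $L$ has degree greater than $k$ on every rational tail, and

(iii) $L$ has positive degree on every rational bridge.
\end{defn}

Here a rational tail or bridge is a smooth rational component meeting the rest of $C$ in one or two points, respectively. Toda \cite{Toda} proves that $k$-stable triples form a proper Deligne-Mumford stack $Q^k$. For $k\geq 1$ this is his space for $\epsilon=1/k$. He also constructs the morphism $c_k:Q^{k-1}\rightarrow Q^k$ which replaces each rational tail of degree $k$ by a base point of length $k$. We write $Q=Q^d$.

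The triples with $C$ smooth and $s$ base point free form a smooth irreducible open substack of every $Q^k$, with closure $X_k$. All line bundles and pluricanonical forms will be compared using their identification on this open set.

Call a base point \textit{long} if it has length at least 2. Over the locus with no long base points, $Q^0\rightarrow Q^k$ contracts only tails of degree 1. These have no automorphisms, so \textit{over this locus $Q^0\rightarrow Q^k$ is representable}.

\subsection{Notation and conventions}\label{sec:notation}

A \textit{resolution} of $X_0$ is a smooth Deligne-Mumford stack $W$ with a representable projective birational morphism to $X_0$. Its coarse space is $\Q$-factorial. The class $K_W$ is the pullback of $K+B$, where $B$ is the branch divisor with its standard coefficients, and this pair is klt. Running the minimal model program on $W$ means running it for this pair. On any model $Y$ we write $K_Y$ for the canonical class plus the transform of $B$. In statements about projectivity, $\Proj$ or the steps of the program, a stack stands for its coarse space. A birational morphism is \textit{small} if it contracts no divisor.

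We use the following results of \cite{BCHM}, in particular Corollary 1.4.2 there, together with the base point free theorem. Let $(Y,B)$ be a projective $\Q$-factorial klt pair and $Y\rightarrow Z$ a morphism to a projective variety.

\begin{itemize}
\item If $Y\rightarrow Z$ is generically finite, there is a minimal model program over $Z$ which terminates. On its last model the log canonical class is semiample over $Z$.
\item If $B$ is big over $Z$, $A\geq 0$, and $K+B+A$ is klt and nef over $Z$, then the $(K+B)$-program over $Z$ with scaling of $A$ terminates.
\end{itemize}

Since $Z$ is projective, a step over $Z$ is also a step of the absolute program.

Line bundles are written additively. Let $\pi:\CC\rightarrow T$ be a family of nodal curves and $F$ a flat family of torsion free sheaves, of rank 1 on every component. Put
$$\vartheta(F)=\det R\pi_*F,\qquad \eta(F)=\vartheta(F\otimes\omega_\pi)-\vartheta(F).$$
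For a universal sheaf we write simply $\vartheta$ and $\eta$. Suppose $g\geq 2$, the fibers have no rational tails, and the stable model is pulled back from a base $S$. If $D=\sum a_ip_i$ is a combination of sections of the smooth locus over $S$, put $F_D=\sum a_i\,p_i^*F$. Adding one point at a time shows that, up to line bundles from $S$ and functorially in $F$,
\begin{equation}\label{points}
\vartheta(F(D))=\vartheta(F)+F_D,\qquad\text{and so}\qquad F_D=a\,\eta(F)\ \text{ if }\ \OO(D)\simeq\omega_\pi^{a}.
\end{equation}
Finally, $\xi$ always denotes a linear form on $\C^n$, so that $\xi(s)$ is a single section.

\section{Projectivity}\label{sec:proj}

In this section we show that the spaces $Q^k$ are projective, so that the program (\ref{tower}) makes sense. Along the way we see that $\eta$ is semiample over $\Mg$, which is needed in Section \ref{sec:higher}.

\subsection{The stable quotient space}

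In genus 1, $Q$ is projective by \cite{Cooper}. Assume in this subsection that $g\geq 2$.

Locally on $\Mg$, choose a reduced divisor $D=\sum p_i$ in $|\omega^3|$, supported in the smooth locus. By (\ref{points}),
\begin{equation}\label{norm}
\prod_i\xi(s)(p_i)
\end{equation}
is a section of $3\eta$. It is nonzero at any given point of $Q$ if $D$ and $\xi$ are general. So $\eta$ is semiample over $\Mg$. Let $\Phi:Q\rightarrow H$ be the associated morphism. Then $H$ is projective over $\Mg$, and $\eta$ is the pullback of a relatively ample class.

\begin{prop}\label{PhiAmple}
The Deligne pairing $h=\vartheta(L^2)-2\vartheta(L)+\vartheta(\OO)$ is ample over $H$. The morphism $\Phi$ is finite over the locus of smooth curves.
\end{prop}

\begin{proof}
Let $S$ be a normal proper variety with a finite map to a fiber of $\Phi$. We must show that $h$ is ample on $S$, and we may pass to finite covers. So assume the family $\CC\rightarrow S$ has constant stable model $C\times S$.

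We first show that only the chains of rational bridges can vary. The class $\eta$ is torsion on $S$, so each section (\ref{norm}) vanishes everywhere or nowhere. Fix $x\in S$, and $\xi$ general for $x$. Let $\Sigma$ be the set of zeros of $\xi(s_x)$ in the smooth locus $C^{sm}$. Any point of $C^{sm}\setminus\Sigma$ lies on a divisor $D$ as above which misses $\Sigma$. Hence the divisor of $\xi(s)$ on $C^{sm}\times S$ is supported on $\Sigma\times S$, and so is constant. Taking $\xi$ general for two points of $S$ at once, we see that the degree of $L$ on each normalized component $C_i$ of $C$ is constant.

Cut $\CC$ along the nodes of the generic fiber which lie on the curves $C_i$. The piece with generic fiber $C_i$ cannot acquire a bridge in a special fiber, since a bridge has positive degree. So this piece is $C_i\times S$. The divisors of the general sections $\xi(s)$ on it are constant. Their ratios at a general point of $C_i$ are regular functions on $S$, so they are constant too. Thus $(L,s)$ is constant on these pieces.

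Every other piece is a family $\mathcal{T}\rightarrow S$ of chains of rational curves with two marked points. If $C$ is smooth there are no such pieces and $S$ is a point, which proves the second assertion. In general $h$ is the sum of the classes $h_{\mathcal{T}}$ of the chains. It suffices to show that each $h_{\mathcal{T}}$ is globally generated, and that the chain is constant along any curve on which $h_{\mathcal{T}}$ has degree 0.

The group $\C^*$ acts on $\mathcal{T}$ over $S$, scaling every component and fixing the nodes and marked points. For $\gamma\in\C^*$ we have $\gamma^*L\simeq L$, since the two bundles agree on the fibers and along a marked point. For general $\xi$ the section $\xi(s)$ is nowhere zero along the marked points. The sections $\xi(s)$ and $\gamma^*\xi(s)$ define a Koszul complex of vector bundles
$$\OO_S\rightarrow\pi_*L\oplus\pi_*L\rightarrow\pi_*L^2,$$
whose first map is the inclusion of a subbundle. Its determinant, the resultant, is a section of $h_{\mathcal{T}}$. It is nonzero exactly where the two sections have no common zero. This holds at any given point for general $\xi$ and $\gamma$, so $h_{\mathcal{T}}$ is globally generated.

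Suppose $h_{\mathcal{T}}$ has degree 0 on a complete irreducible curve $S'\rightarrow S$. Then some resultant is nowhere zero on $S'$. So the divisor $D'$ of $\xi(s)$ is disjoint from $\gamma D'$. In particular it contains no node and no component of a fiber. After a finite cover $D'$ is a sum of sections $q_j$, and these meet every component. This gives a map from $S'$ to a Losev-Manin space \cite{LM}, which is embedded in a product of projective lines by the ratios $q_i/q_j$. Each ratio omits the value $\gamma$, and so is constant. Hence $(\mathcal{T},D')$ is constant over $S'$, and so is $L=\OO(D')$. Since $S'$ is complete, $s$ is constant as well.
\end{proof}

\subsection{Toda's contractions}

On the smooth stack of pairs $(C,L)$, let $\Delta$ be the divisor of singular curves. Let $\Delta_k$ be the sum of those branches of $\Delta$ whose node cuts off a genus 0 subcurve of degree $k$. On a $(k-1)$-stable curve such a subcurve is a single rational tail.

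\begin{lem}\label{Tails}
The class $-\Delta_k$ is ample for $c_k:Q^{k-1}\rightarrow Q^k$.
\end{lem}

\begin{proof}
A point of a fiber of $c_k$ is a choice of tail for each base point of length $k$. If $u$ is a coordinate on the tail vanishing at the node, its sections are
$$v+a_1u+\cdots+a_ku^k,\qquad a_i\in\C^n,$$
where $v\neq 0$ is determined by the gluing. The unipotent automorphisms of the tail translate $a_1$ by multiples of $v$, so we may take $a_1$ in a fixed complement to $v$. The tail has no base point of length $k$ exactly when some $a_i\neq 0$. So the tails form a weighted projective space, in which $a_i$ has weight $i$ and the cotangent line at the node is $\OO(1)$.

The fiber is the image of a product of these spaces under a finite map. Each branch of $\Delta_k$ restricts to the product of the two tangent lines at its node, one of which is constant. So $-\Delta_k$ pulls back to $\OO(1,\ldots,1)$.
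\end{proof}

\begin{cor}
Every $Q^k$, and so every $X_k$, is projective.
\end{cor}

From now on we fix a resolution $W$ of $X_0$ and a program (\ref{tower}).

\section{The minimal model program in genus one}\label{sec:one}

In this section we show that in genus 1 pluricanonical forms extend across the singularities of $X_k$, and vanish along every exceptional divisor. Theorem \ref{GenusOne} follows from this.

\subsection{Local equations}\label{sec:equations}

We begin in any genus. Write $s=(s_0,\ldots,s_r)$. Near a given point of $Q^k$ we may assume that the divisor $D$ of $s_0$ is finite and lies in the smooth locus of $C$. Then $Q^k$ is open in the stack of triples $(C,D,f)$ with $f\in H^0(\OO(D))^r$. The stack of pairs $(C,D)$ is smooth. Let $S$ be a smooth chart for it, on which the smoothing parameters $t_e$ of the nodes are part of a coordinate system. Up to a constant, $f$ is the same as its polar part $\varphi\in(\pi_*\OO_D(D))^r$, subject to the conditions
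\begin{equation}\label{residues}
\Res_D(\varphi\,\varpi)=0\qquad\text{for all }\varpi\in\pi_*\omega_\pi.
\end{equation}

For the rest of this section let $g=1$. Then $C$ consists of a \textit{core}, which is a smooth genus 1 curve or a cycle of rational curves, with trees of rational curves attached. For a component $v$, let $t_v$ be the product of the $t_e$ over the nodes separating $v$ from the core. For stable maps the next lemma is due to Hu and Li \cite{HuLi}.

\begin{lem}\label{Equations}
Locally in the smooth topology, $Q^k$ is defined in a smooth variety by
\begin{equation}\label{HL}
\sum_v t_vw_v=0.
\end{equation}
Here $v$ runs over the components of positive degree, $w_v\in\A^r$, and the $t_e$ together with the entries of the $w_v$ are part of a coordinate system.
\end{lem}

\begin{proof}
Let $\varpi$ generate $\pi_*\omega_\pi$. It has no zeros on irreducible fibers. Over the general point of $t_e=0$, for a separating node $e$, it is nonzero on the genus 1 side. It vanishes to order 1 along the rational side, because $\omega_\pi$ has degree $-1$ there.

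Write $D=\sum D_v$ according to the components of the central fiber. Near $D_v$ we then have $\varpi=t_v\varpi_v$, where $\varpi_v$ generates $\omega_\pi$. Put $w_v=\Res_{D_v}(\varphi\,\varpi_v)$. The entries of the $w_v$ are independent linear functions of $\varphi$, and (\ref{residues}) becomes (\ref{HL}).
\end{proof}

If $v$ is a rational tail, then $\varpi_v$ has a double pole at the node. So on the central fiber $w_v$ is, up to a scalar, the derivative of $f$ at the node.

\subsection{Extension of pluricanonical forms}

Let $X$ be the chart of $X_k$ given by Lemma \ref{Equations}. The blow-ups in the following proof are a local form of those of Vakil-Zinger \cite{VZ} and Hu-Li \cite{HuLi}. What we need from them is property (ii).

\begin{lem}\label{Charts}
There are finitely many birational morphisms $R_\alpha\rightarrow X$, with $R_\alpha$ smooth, such that

(i) every divisorial valuation with a center on $X$ has a center on some $R_\alpha$,

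(ii) the generic point of each prime divisor of $R_\alpha$ maps to a smooth point of $X$ with no long base points.
\end{lem}

\begin{proof}
Form the dual tree of $C$, with the core as its root, and mark the vertices of positive degree. Every leaf is marked. If the root is marked then some $t_v$ is a unit, and we stop. Otherwise let $e_1,\ldots,e_m$ be the edges at the root, and blow up the ideal $(t_{e_1},\ldots,t_{e_m})$ in $S$. We allow $m=1$, and then count $t_{e_1}=0$ as the exceptional divisor. In the chart where $t_{e_j}$ generates this ideal, the monomials $t_v/t_{e_j}$ are those of the tree obtained by contracting $e_j$, with the coordinates $t_{e_i}/t_{e_j}$ on the edges $e_i$. We repeat the process in each chart.

We end with smooth charts $S_\alpha$, on each of which the ideal $(t_v)$ is generated by an equation $b$ of the exceptional divisors. The equation $\sum(t_v/b)w_v=0$ defines a vector bundle over $S_\alpha$. Let $R_\alpha$ be the open subset lying over $X$. Property (i) holds because blow-ups are proper.

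For (ii), note that no center is contained in an earlier exceptional divisor. So the generic point of each center is a point of $S$. The corresponding curve has a smooth core of degree 0 and $m$ rational tails, and $D$ is reduced.

A prime divisor of $R_\alpha$ not contained in $b=0$ maps generically to the locus where some $t_v\neq 0$, and there $X$ is smooth. Any other prime divisor is the preimage of an exceptional divisor. At the image of its generic point the equation is
$$t_1w_1+\cdots+t_mw_m=0,$$
with all $t_i=0$, and the $w_i$ are general subject to one linear relation with nonzero coefficients. If $m>r$ then the $w_i$ span $\C^r$, and $Q^k$ itself is smooth at this point. If $m\leq r$ then $w_1,\ldots,w_{m-1}$ are independent. Nearby we can write $w_m=\sum_{i<m}a_iw_i+u$, with $u$ in a fixed complementary subspace. The equations become $t_i=-a_it_m$ and $t_mu=0$. The main component is given by $t_i=-a_it_m$ and $u=0$, and it is smooth.

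Finally, a long base point forces $D$ to be nonreduced. So a prime divisor of $R_\alpha$ with long base points would be the preimage of a divisor of $S_\alpha$ along which $D$ is nonreduced. This is neither an exceptional divisor nor a boundary divisor, so its general curve is smooth. But then $\OO(D)$ is globally generated, since $d\geq 2$, and the general $f$ gives no base points.
\end{proof}

\begin{prop}\label{Extension}
Outside a subset of codimension 2, $X_k$ is smooth and has no long base points. Let $U\subset X_k$ be open and let $\sigma$ be a pluricanonical form, of positive degree, on the smooth locus of $U$. Then $\sigma$ is regular on the preimage of $U$ in $W$, and vanishes along every divisor there which is exceptional over $X_k$.
\end{prop}

\begin{proof}
The assertions may be checked on the smooth charts $X$, after twisting by the relative canonical bundle of the chart. Every prime divisor of $X$ is the image of a prime divisor of some $R_\alpha$, so the first assertion follows from Lemma \ref{Charts}.

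By (ii), $\sigma$ is regular in codimension 1 on each $R_\alpha$, and hence regular. Let $E$ be a prime divisor of $W$. By (i), the map $W\dashrightarrow R_\alpha$ is defined at the generic point of $E$ for some $\alpha$. So $\sigma$ is regular along $E$.

Suppose $E$ is exceptional over $X$. If its image in $R_\alpha$ is not a divisor, then the Jacobian of $W\dashrightarrow R_\alpha$ vanishes along $E$. If its image is a divisor, then by (ii) $E$ maps generically into the smooth locus of $X$, and the Jacobian of $W\rightarrow X$ vanishes along $E$. In both cases $\sigma$ vanishes along $E$.
\end{proof}

\subsection{Cooper's question}

\begin{thm}\label{GenusOne}
Let $g=1$. Each morphism $Y_k\rightarrow X_k$ is small. The model $Y_d$ is $\overline{Q}_1(\p^{n-1},d)$, and the program ends with the Mori fiber space $\overline{Q}_1(\p^{n-1},d)\rightarrow\overline{M}_{1,1}$.
\end{thm}

\begin{proof}
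Suppose a divisor $E$ of $W$ is exceptional over $X_k$ and survives on $Y_k$. The class $K_{Y_k}$ is semiample over $X_k$, and the steps from $W$ to $Y_k$ do not change the pluricanonical forms over an open set of $X_k$. So there is an open set $U\subset X_k$ meeting the image of $E$, and a pluricanonical form $\sigma$ on its preimage in $W$ which does not vanish along $E$.

The morphism $W\rightarrow X_k$ is representable over the locus with no long base points. By the first part of Proposition \ref{Extension}, it is therefore an isomorphism of stacks over the complement of a subset of codimension 2. So $\sigma$ defines a form on the smooth locus of $U$. By the second part, $\sigma$ vanishes along $E$, which is a contradiction.

For $k=d$, the stack $X_d=Q$ is smooth \cite{MOP}. Its coarse space is $\Q$-factorial, so the small projective morphism $Y_d\rightarrow Q$ is an isomorphism. Since $Q$ has Picard number 2 \cite{Cooper}, the morphism $Q\rightarrow\overline{M}_{1,1}$ contracts a single extremal ray. Its general fiber is a finite quotient of $\p^{nd-1}$, to which $K_Q$ pulls back as $\OO(-nd)$. So the ray is $K$-negative.
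\end{proof}

It remains to decide when the small modifications are needed.

\begin{prop}\label{NotQG}
If $n\geq 3$ and $d\geq 2\max(2,k+1)$, then $X_k$ is not $\Q$-Gorenstein.
\end{prop}

\begin{proof}
Take a smooth core of degree 0 with two rational tails, each of degree at least $\max(2,k+1)$. Let each tail cover a line, with total ramification at the node. This point is $t_1=t_2=0$, $w_1=w_2=0$ on $t_1w_1+t_2w_2=0$. The main component is the locus where the $2\times n$ matrix
$$\begin{pmatrix} t_2 & w_1\\ -t_1 & w_2\end{pmatrix}$$
has rank at most 1. Up to a smooth factor this is the cone over the Segre embedding of $\p^1\times\p^{n-1}$. That cone is $\Q$-Gorenstein only if $\OO(2,n)$ is proportional to $\OO(1,1)$.
\end{proof}

\begin{prop}\label{Line}
If $n=2$, each $X_k$ is a normal Gorenstein stack, and $c_1:X_0\rightarrow X_1$ is an isomorphism. For $2\leq k\leq d$ the morphism $c_k:X_{k-1}\rightarrow X_k$ contracts the divisor $\Delta_k$, and $-K_{X_{k-1}}$ is ample over $X_k$.
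\end{prop}

\begin{proof}
Now (\ref{HL}) is a single equation. The greatest common divisor of the $t_v$ is an equation of $\Delta_d$, and dividing by it gives an equation of $X_k$. So $X_k$ is Gorenstein, and it is normal by Proposition \ref{Extension}. For $n=2$ a tail of degree 1 has no moduli. So $c_1$ is finite, representable and birational, hence an isomorphism.

The stack of pairs $(C,L)$ has canonical class $14\lambda-2\Delta$, where $\lambda$ is the Hodge class. Since $Q^k$ is a local complete intersection of the expected dimension, its dualizing sheaf is $14\lambda-2\Delta-2\vartheta$. By adjunction,
$$K_{X_k}=14\lambda-2\Delta-2\vartheta-\Delta_d.$$

We have $\lambda=c_k^*\lambda$ and $\Delta=c_k^*\Delta+\Delta_k$. The universal bundle of $Q^k$ pulls back to $L(kT)$, where $T$ is the divisor of contracted tails. The successive quotients of $L\subset L(T)\subset\cdots\subset L(kT)$ have degrees $k-1,\ldots,0$ on a tail. So $c_k^*\vartheta=\vartheta+\frac{k(k+1)}{2}\Delta_k$. Finally $\Delta_d$ is pulled back under $c_k$ for $k<d$, and is empty on $X_d$. Hence
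$$K_{X_{k-1}}-c_k^*K_{X_k}=\begin{cases}(k^2+k-2)\,\Delta_k & \text{if } k<d,\\ (d^2+d-3)\,\Delta_d & \text{if } k=d.\end{cases}$$
The coefficient is positive for $k\geq 2$, so $-K_{X_{k-1}}$ is relatively ample by Lemma \ref{Tails}. The image of $\Delta_k$ has long base points, so it has codimension at least 2.
\end{proof}

\section{Stable pairs}\label{sec:pairs}

For the rest of the paper $g\geq 2$ and $d\geq 3g-2$. In this section we collect what we need about the spaces $P_\delta$: a bound on sections, the canonical class, an ample class, and a comparison with $Q$ in codimension 1.

\subsection{Introduction to stable pairs}

A \textit{pair} on a stable curve $C$ consists of a torsion free sheaf $F$, of rank 1 on every component and with $\chi(F)=\chi$, and a nonzero $s\in H^0(F)^n$. For a subcurve $Z$ let $w(Z)=\deg\omega_C|_Z$. For a torsion free sheaf $G$ of rank at most 1 put $w(G)=w(\operatorname{Supp}G)$. Given a rational number $\delta\geq 0$, put
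$$\mu=\frac{\chi+\delta}{2g-2},$$
so that $t(\delta)=n\mu$. We write $\mu_0$ for the value at $\delta=0$.

\begin{defn}
The pair $(F,s)$ is $\delta$-semistable if for every subsheaf $G\subset F$,
$$\chi(G)\leq\mu\,w(G),\qquad\text{and}\qquad\chi(G)\leq\mu\,w(G)-\delta\ \text{ if }\ s\in H^0(G)^n.$$
It is $\delta$-stable if these inequalities are strict for $0\neq G\neq F$.
\end{defn}

Equivalently, the conditions can be put on quotients. In particular every torsion free quotient $G''$ of a $\delta$-semistable pair satisfies
\begin{equation}\label{quotients}
\chi(G'')\geq\mu\,w(G'')-\delta.
\end{equation}

For $\delta>0$ outside a finite set of walls, semistable pairs are stable. They then form a proper Deligne-Mumford stack $P_\delta$, representable over $\Mg$, which depends only on the chamber of $\delta$ (\cite{LePotier}, \cite{CK}).

We also recall Simpson's construction \cite{Simpson}. Let $M$ be an ample $\Q$-divisor of degree $\chi$, supported in the smooth locus of $C$. The sheaf $F$ is $M$-semistable if $\chi(G)\leq\deg M|_{\operatorname{Supp}G}$ for all $G\subset F$. The moduli space of such sheaves is a GIT quotient of a closed subscheme of a Quot scheme, which parameterizes sheaves $F$ with a basis of $H^0(F(mM))$. The polarization is
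$$\chi(F(mM))\,\vartheta(F(lM))-\chi(F(lM))\,\vartheta(F(mM)),\qquad l\gg m\gg 0.$$
By (\ref{points}) this is a positive multiple of $-\vartheta+F_M$.

For $M\sim\mu_0\,\omega$, the construction relative to $\Mg$ gives Caporaso's normal projective variety $\Jbar$ (\cite{Caporaso}, \cite{Pand}). So $-\vartheta+\mu_0\eta$ descends to a class on $\Jbar$ which is ample over $\Mg$.

\subsection{A bound on sections}

From now on $\delta$ is generic and $0<\delta<\delta_0$. The inequality $\delta<\delta_0$ says exactly that $\delta<\mu-1$. Le Potier and Simpson show that stability can be tested with $h^0$ in place of $\chi$ after a large twist. In our range no twist is needed.

\begin{lem}\label{Bound}
Let $(F,s)$ be $\delta$-stable. Then $H^1(F)=0$, and every subsheaf $G\subset F$ with $s\in H^0(G)^n$ satisfies
$$h^0(G)\leq\mu\,w(G)-\delta.$$
\end{lem}

\begin{proof}
First let $G''$ be a nonzero subsheaf of $\omega_C$. We claim that
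\begin{equation}\label{special}
h^0(G'')\leq w(G'')\qquad\text{and}\qquad\chi(G'')<w(G'').
\end{equation}
We may assume that the support $Z$ of $G''$ is connected. Say it has arithmetic genus $a$ and meets the rest of $C$ in $j$ points. Then $G''\subset\omega_Z$, so $h^0(G'')\leq a$ and $\chi(G'')\leq a-1$. Since $C$ is stable we have $a+j\geq 2$. So $w(Z)=2a-2+j\geq a$, which proves the claim.

If $H^1(F)\neq 0$, then by duality $F$ has a nonzero quotient $G''\subset\omega_C$. By (\ref{quotients}), $\chi(G'')\geq(\mu-\delta)w(G'')\geq w(G'')$. This contradicts (\ref{special}).

Next we show by induction on $w(G)$ that $h^0(G)\leq\mu\,w(G)$ for every $G\subset F$, and that the stronger bound of the lemma holds when $s\in H^0(G)^n$. If $H^1(G)=0$, both statements are part of the definition of semistability. Otherwise $G$ has a nonzero quotient $G''\subset\omega_C$, with kernel $G'$. Then
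$$h^0(G)\leq h^0(G')+h^0(G'')\leq\mu\,w(G')+w(G'')\leq\mu\,w(G)-(\mu-1)\leq\mu\,w(G)-\delta.\qedhere$$
\end{proof}

This is where the hypothesis on $d$ is essential to our method. If $2g-2<d<3g-3$, a semistable sheaf can contain the structure sheaf of an elliptic tail, which has $h^0=1>\mu_0w$.

\subsection{The canonical class}

Let $\mathfrak{F}$ be the stack of rank 1 torsion free sheaves on stable curves. It is smooth, and the line bundles form an open substack whose complement has codimension 2 \cite{Faltings}. Let $\mathfrak{P}$ be the smooth stack of line bundles on nodal curves with no rational tails. A curve with a rational bridge has at least two nodes. So the line bundles on stable curves also have complement of codimension 2 in $\mathfrak{P}$.

The stack of line bundles on stable curves has relative canonical class $\det R\pi_*\OO=\lambda$ over $\Mg$. So, putting $\kappa=K_{\Mg}+\lambda$, we have
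\begin{equation}\label{base}
K_{\mathfrak{F}}=\rho^*\kappa,\qquad K_{\mathfrak{P}}=\rho^*\kappa,
\end{equation}
and these isomorphisms agree on the common open substack.

By Lemma \ref{Bound}, $P_\delta$ is open in the total space of the vector bundle $(\pi_*F)^n$ over an open substack of $\mathfrak{F}$. It contains every pair on a smooth curve. We conclude:

\begin{prop}\label{CanonicalP}
$P_\delta$ is smooth and irreducible, it is birational to $X_0$, and
$$K_{P_\delta}=\rho^*\kappa-n\vartheta.$$
\end{prop}

\subsection{An ample class}

\begin{prop}\label{AmpleP}
The class $-\vartheta+\mu\eta$ is ample on $P_\delta$ over $\Mg$. Equivalently, $K_{P_\delta}+t(\delta)\eta$ is ample over $\Mg$.
\end{prop}

\begin{proof}
It suffices to work on the fiber over a stable curve $C$. We cover this fiber by affine open sets, each the nonvanishing locus of a section of a multiple of the class.

Let $(F,s)$ be a point. For a subcurve $Z$ let $F^Z$ be the largest subsheaf supported on $Z$, and put $f(Z)=\mu\,w(Z)-\chi(F^Z)$. This is a nonnegative submodular function on sets of components, with $f(\emptyset)=0$ and $f(C)=\delta$. Let $C_1,\ldots,C_l$ be the components on which $s\neq 0$. Then $f(Z)\geq\delta$ whenever $Z$ contains all of them.

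The function $\bar f(Z)=\min_{Z'\supset Z}f(Z')$ is monotone and submodular. Put
$$a_i=\bar f(C_1\cup\cdots\cup C_i)-\bar f(C_1\cup\cdots\cup C_{i-1}).$$
Then $a_i\geq 0$ and $\sum a_i=\delta$. By submodularity, $\sum_{C_i\subset Z}a_i\leq\bar f(Z)\leq f(Z)$ for every $Z$.

Choose smooth points $p_i\in C_i$, and $\xi$ with $\xi(s)(p_i)\neq 0$. Put $M=\mu\,\omega_C-\sum a_ip_i$. This has degree $\chi$, and it is ample because $\delta<\mu$. The inequalities just obtained say that $F$ is $M$-semistable. Conversely, suppose $F'$ is $M$-semistable and $\xi(s')(p_i)\neq 0$ whenever $a_i>0$. Then $(F',s')$ is $\delta$-semistable, directly from the definitions, and so it is $\delta$-stable.

Apply Simpson's construction with $m$ so large that all sheaves occurring in $P_\delta$ appear in the Quot scheme. It gives an invariant section $\sigma$ of $N(-\vartheta+F_M)$, for some divisible $N>0$, which is nonzero at $F$. The locus $\sigma\neq 0$ is affine and consists of $M$-semistable sheaves with a basis. The condition of rank 1 on each component is open and closed in it. By (\ref{points}),
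$$\sigma\cdot\prod_i\xi(s)(p_i)^{Na_i}$$
is a section of $N(-\vartheta+\mu\eta)$, and it is nonzero at $(F,s)$.

The scheme of sections of a family of sheaves is affine over the base. So, by the converse noted above, the nonvanishing locus of our section is the quotient of an affine scheme by a free action of a general linear group. It is therefore affine.
\end{proof}

\subsection{Comparison with stable quotients}

Let $P^\circ\subset P_\delta$ be the open substack where $F$ is a line bundle, $s$ is nonzero at the nodes, and there are no long base points. This is also an open substack of $X_d$.

\begin{lem}\label{CodimOne}
The complement of $P^\circ$ in $P_\delta$ has codimension at least 2. Hence for any resolution $W'$ of $X_0$, the map $P_\delta\dashrightarrow W'$ is an open immersion of stacks outside a subset of codimension 2.
\end{lem}

\begin{proof}
Consider first smooth curves. Since $d\geq 2g$, every line bundle of degree $d$ is globally generated. So the pairs with a base point form an irreducible proper closed subset, the image of the nonzero vectors in a vector bundle over the stack of triples $(C,F,p)$. Some of these pairs have no long base point. So long base points occur in codimension at least 2.

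Now consider the general point of a divisor of singular curves. Since $P_\delta$ is smooth over $\mathfrak{F}$, the curve has one node, $F$ is a general line bundle of its multidegree, and $s$ is general. If $C$ is reducible, (\ref{quotients}) gives $\chi(F|_{C_i})\geq 1$ on both components. So in either case the degree of $F$ on each component is at least its arithmetic genus. Hence $F=\OO(D)$ for a reduced divisor $D$ in the smooth locus, and the pair lies in $P^\circ$.

Over the smooth stack $P^\circ$, the morphism $W'\rightarrow X_d$ is representable, proper and birational. So it is an isomorphism outside codimension 2.
\end{proof}

\section{The minimal model program in higher genus}\label{sec:higher}

In this section we compare the canonical classes of $W$ and $P_\delta$, and deduce the main theorems.

\subsection{Discrepancies}

By Proposition \ref{AmpleP}, $P_\delta$ is representable and projective over $\Mg$. So by resolving the graph of $W\dashrightarrow P_\delta$ we obtain a resolution $W'\rightarrow W$ of $X_0$ with morphisms
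$$p:W'\rightarrow X_d,\qquad q:W'\rightarrow P_\delta.$$

\begin{prop}\label{Key}
The divisor
$$K_{W'}+n\mu\,p^*\eta-q^*(K_{P_\delta}+n\mu\,\eta)$$
is effective and exceptional for $q$.
\end{prop}

\begin{proof}
It is exceptional by Lemma \ref{CodimOne}. Let $E$ be a prime divisor of $W'$. Let $R$ be the strictly henselian local ring at its generic point, with uniformizer $\tau$. Over $R$ we have a stable pair $(\CC,F,s)$ and a stable quotient $(\CC',L,s)$ with the same generic fiber. The curve $\CC$ is the stable model of $\CC'$.

Let $C_i$ be the components of the special fiber of $\CC$. Let $m_i\geq 0$ be the order of vanishing of $s$ along $C_i$, as a section of $F^n$. Since $s$ generates $L$ at the generic point of $C_i$,
\begin{equation}\label{twist}
L=\tau^{m_i}F\qquad\text{near the general point of }C_i.
\end{equation}

Consider the free $R$-modules of rank $\chi$
$$\Lambda=H^0(\CC,F),\qquad\Lambda'=H^0(\CC',L).$$
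An element of $\Lambda'$ is a section of $F$ away from finitely many points of the special fiber. The sheaf $F$ has depth 2 at these points, being flat with torsion free fibers. So $\Lambda'\subset\Lambda$. The proposition follows from the three statements below.

\medskip
\textit{(a) The coefficient of $E$ in $K_{W'}-q^*K_{P_\delta}$ is at least $n\length(\Lambda/\Lambda')$.}

Take a smooth irreducible chart $S\rightarrow\mathfrak{P}$ around the image of $E$, on which $R\pi_*L$ is a complex of vector bundles $\mathcal{E}_0\rightarrow\mathcal{E}_1$. Choose a projective birational morphism $S'\rightarrow S$, with $S'$ smooth, on which the generic kernel extends to a subbundle $\KK\subset\mathcal{E}_0$. Let $V$ be the total space of $\KK^n$. It is smooth, and
$$K_V=K_{S'}-n\det\KK\ \geq\ K_S-n\det\KK.$$

The stack $W'\times_{\mathfrak{P}}S$ is smooth over $W'$ and birational to $V$. It maps to the total space of $\mathcal{E}_0^n$, over which $V$ is proper. So its map to $V$ is defined at the generic points above $E$, and top forms on $V$ pull back to regular forms there. Over the local ring of such a point, $\KK$ is the saturation of the generic kernel in $\mathcal{E}_0$. This is the module of sections of $L$, which is the base change of $\Lambda'$.

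Subtracting the relative canonical class of $S\rightarrow\mathfrak{P}$ and using (\ref{base}), we find
$$K_{W'}\otimes R\ \supset\ \rho^*\kappa\otimes(\det\Lambda')^{-n}.$$
By Proposition \ref{CanonicalP}, $q^*K_{P_\delta}\otimes R=\rho^*\kappa\otimes(\det\Lambda)^{-n}$. This proves (a).

\medskip
\textit{(b) The coefficient of $E$ in $q^*\eta-p^*\eta$ is $\sum m_i\,w(C_i)$.}

Write $\omega_{\CC/R}=\OO(D)$, where $D$ is a combination of sections through general points of the special fiber. For instance, take the difference of general members of $|\omega^4|$ and $|\omega^3|$. The degree of $D$ on $C_i$ is $w(C_i)$. By (\ref{twist}), $L_D=\tau^{\sum m_iw(C_i)}F_D$. Now apply (\ref{points}).

\medskip
\textit{(c) We have $\length(\Lambda/\Lambda')\geq\mu\sum m_i\,w(C_i)$.}

Let $F_0$ be the special fiber of $F$. For $j\geq 1$ let $V_j$ be the image of $\Lambda'\cap\tau^{j-1}\Lambda$ in
$$\tau^{j-1}\Lambda/\tau^j\Lambda\simeq H^0(F_0).$$
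Then $\length(\Lambda/\Lambda')=\sum_j(\chi-\dim V_j)$.

Let $G_j\subset F_0$ be the subsheaf of sections vanishing generically on every $C_i$ with $m_i\geq j$. If $\tau^{j-1}\sigma\in\Lambda'$, then by (\ref{twist}) $\sigma$ vanishes along these components. So $V_j\subset H^0(G_j)$. By the definition of the $m_i$, the special fiber of $s$ lies in $H^0(G_j)^n$. So Lemma \ref{Bound} gives
$$\chi-\dim V_j\ \geq\ \chi+\delta-\mu\,w(G_j)\ =\ \mu\sum_{i:\,m_i\geq j}w(C_i).$$
Summing over $j$ proves (c).
\end{proof}

\subsection{Log canonical models}

On $W$ we write $\eta$ for the pullback of the class on $Q$. In the algebra
$$\mathcal{R}(t)=\bigoplus_m\rho_*\OO(m(K_W+t\eta)),$$
the number $t$ is rational and $m\geq 0$ runs over sufficiently divisible integers.

\begin{lem}\label{Fano}
There is a morphism $P_+\rightarrow\Jbar$ with connected fibers, and $K_{P_+}+t(0)\eta$ is the pullback of a class which is ample over $\Mg$. Both $\eta$ and $-K_{P_+}$ are ample over $\Jbar$.
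\end{lem}

\begin{proof}
Letting $\delta\rightarrow 0$ shows that the sheaf of any pair in $P_+$ is semistable, which gives the morphism. Its general fiber is a projective space, or a finite quotient of one, and $\Jbar$ is normal. So the fibers are connected. By Proposition \ref{CanonicalP},
$$K_{P_+}+t(0)\eta=\rho^*\kappa+n(-\vartheta+\mu_0\eta),$$
which comes from a relatively ample class on $\Jbar$. Subtracting this from the ample class of Proposition \ref{AmpleP} shows that $\eta$ is ample over $\Jbar$. Finally, $-K_{P_+}$ equals $t(0)\eta$ up to a class from $\Jbar$.
\end{proof}

\begin{thm}\label{LogCanonical}
Let $g\geq 2$ and $d\geq 3g-2$. For generic $\delta\in(0,\delta_0)$,
$$\Proj\mathcal{R}(t(\delta))\simeq P_\delta,\qquad\text{and}\qquad\Proj\mathcal{R}(t(0))\simeq\Jbar.$$
For $t<t(0)$ the algebra $\mathcal{R}(t)$ vanishes in positive degrees.
\end{thm}

\begin{proof}
The algebra does not change when $W$ is replaced by $W'$, since $K_{W'}-K_W$ is effective and exceptional. By Proposition \ref{Key}, $\mathcal{R}(t(\delta))$ is then the section algebra of $K_{P_\delta}+t(\delta)\eta$ over $\Mg$. The first isomorphism follows from Proposition \ref{AmpleP}.

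Now take $\delta$ in the first chamber. The divisor of Proposition \ref{Key} depends continuously on $\mu$, so it is still effective and exceptional at $\mu=\mu_0$. The second isomorphism follows from Lemma \ref{Fano}.

For any $t$, a section of $m(K_W+t\eta)$ gives one of $m(K_{P_+}+t\eta)$, by Lemma \ref{CodimOne}. If $t<t(0)$ and $m>0$, this class is negative on the fibers of $P_+\rightarrow\Jbar$, and the section is zero.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{Main}
Let $g\geq 2$ and $d\geq 3g-2$. The sequence (\ref{tower}) can be continued to a minimal model program which passes through $P_\delta$ for every generic $\delta\in(0,\delta_0)$, in decreasing order, and ends with the Fano fibration $P_+\rightarrow\Jbar$. If $d-g+1$ is prime to $2g-2$, this is a Mori fiber space.
\end{thm}

\begin{proof}
By Proposition \ref{PhiAmple}, the morphism $Y_d\rightarrow H$ is generically finite onto its image. Run the program over $H$, and call the result $Y^0$. Its canonical class is semiample over $H$. Since $\eta$ comes from a class on $H$ which is ample over $\Mg$, the class $K_{Y^0}+u_0\eta$ is nef over $\Mg$ for some $u_0>t(\delta_0)$. Every step so far is a step over $H$, so the algebras $\mathcal{R}(t)$ can be computed on $Y^0$.

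Adding to $\eta$ a sufficiently ample class from $\Mg$ makes it big and semiample. Let $A$ be a general effective $\Q$-divisor in the resulting class, so that $K_{Y^0}+u_0A$ is klt. Run the $(K+t(0)A)$-program over $\Mg$ with scaling of $A$. By Theorem \ref{LogCanonical} the class $K+t(0)A$ is effective over $\Mg$, so the program ends with a model on which it is nef. We obtain models $Y^0\dashrightarrow\cdots\dashrightarrow Y^N$ and numbers
$$u_0\geq u_1\geq\cdots\geq u_N>u_{N+1}=t(0).$$
For $u_{i+1}\leq t\leq u_i$, the class $K_{Y^i}+tA$ is nef over $\Mg$. It is then semiample over $\Mg$, since the boundary is big, and its section algebra has the same $\Proj$ as $\mathcal{R}(t)$.

The ray contracted on $Y^{i-1}$ is trivial for $K+u_iA$ and negative for $K+t(0)A$. So it is $A$-positive and $K$-negative. Thus these are all steps of the minimal model program for $K$.

Fix a chamber in $(0,\delta_0)$. For some $i$, the interval $[u_{i+1},u_i]$ contains $t(\delta)$ for an open set of $\delta$ in this chamber. By Theorem \ref{LogCanonical}, the birational map $f:Y^i\dashrightarrow P_\delta$ is a morphism, and $K_{Y^i}+t(\delta)A$ is trivial over $P_\delta$ for all these $\delta$. Taking two values of $\delta$ shows that $K_{Y^i}$ is trivial over $P_\delta$. By Lemma \ref{CodimOne} and the negativity lemma,
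$$K_{Y^i}=f^*K_{P_\delta}.$$
A divisor contracted by $f$ would therefore be a divisor of $W'$, contracted by $q$, with coefficient 0 in $K_{W'}-q^*K_{P_\delta}$. This is impossible, because the Jacobian of a morphism of smooth stacks vanishes along every contracted divisor. So $f$ is small. The coarse space of $P_\delta$ is $\Q$-factorial, and hence $f$ is an isomorphism.

For the first chamber we may take $i=N$. So the last model is $P_+$, and $-K$ is ample over $\Jbar$ by Lemma \ref{Fano}. If $\chi$ is prime to $2g-2$, every semistable sheaf is stable. Then $P_+$ is, \'etale locally, the projective bundle of $(\pi_*F)^n$ over the stack of stable sheaves modulo scalars. So its relative Picard number is 1.
\end{proof}

By Lemma \ref{Bound}, the program contracts every divisor of $X_d$ whose general point has $H^1(L)\neq 0$. These include all the divisors along which $X_d$ meets the other components of $Q$.

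\subsection{Singularities of the main component}

We end by showing that for $g\geq 2$ the model $Y_0$ really does have more divisors than $X_0$.

\begin{prop}\label{NotSmall}
Let $g\geq 2$ and $d\geq 3g-2$. At some point, $X_0$ is analytically the product of a smooth variety and the cone over a twisted cubic. Hence $Y_0\rightarrow X_0$ is not small.
\end{prop}

\begin{proof}
Take a smooth genus 2 curve $Z$, and attach smooth curves $T_1$ and $T_2$, of genera $0$ and $g-2$, at general points $p_1$ and $p_2$. Choose degrees $d_j\geq 2g(T_j)+2$ with sum $d$. Contract $Z$, and map each $T_j$ with degree $d_j$ onto a fixed line, with simple ramification at the node. We use the equations (\ref{residues}) in a plumbing family, with parameters $t_1$ and $t_2$ at the nodes.

Let $\varpi_1,\varpi_2$ be a basis of the differentials with vanishing $A$-periods on $T_2$. Let $\phi_{j,l}$ be the differential of the second kind on $T_j$ with vanishing $A$-periods and polar part $-z^{-l-1}dz$ at the node. Near $D\cap T_j$,
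$$\varpi_i=t_j\,c_{ij}\,\phi_{j,1}+t_j^2\,c'_{ij}\,\phi_{j,2}+O(t_j^3).$$
Here $c_{ij}$ and $c'_{ij}$ are holomorphic functions on the base. At the central point they are the first two Taylor coefficients of $\varpi_i|_Z$ at $p_j$. Since the $p_j$ are general, we may choose the basis so that $(c_{ij})$ is the identity matrix, and then $c'_{12}$ and $c'_{21}$ are units. The equations given by $\varpi_1$ and $\varpi_2$ take the form
$$t_1a_1+t_2^2b_2=0,\qquad t_2a_2+t_1^2b_1=0,\qquad a_j,b_j\in\A^r.$$

On the central fiber, $a_j$ and $b_j$ are nonzero multiples of the residue pairings of $\varphi$ with $\phi_{j,1}$ and $\phi_{j,2}$. The other $g-2$ equations are the pairings with the holomorphic differentials on $T_2$. All these linear functions of $\varphi$ are independent, because $\omega_{T_j}(3p_j)$ has degree less than $d_j$. So the other equations define a smooth variety, on which the $t_j$ and the entries of the $a_j$ and $b_j$ are part of a coordinate system.

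At our point $a_j=0$ and $b_j\neq 0$. On the main component,
$$a_1=-\frac{t_2^2}{t_1}\,b_2,\qquad a_2=-\frac{t_1^2}{t_2}\,b_1.$$
So, up to a smooth factor, it is the spectrum of $\C[t_1^2/t_2,\,t_1,\,t_2,\,t_2^2/t_1]$, the cone over a twisted cubic.

If $Y_0\rightarrow X_0$ were small, every pluricanonical form on the smooth locus near this point would extend to $Y_0$, and hence to $W$. Then $X_0$ would be canonical there. But the blow-up of the vertex of the cone has discrepancy $-1/3$.
\end{proof}

\end{document}
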